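\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Semicontinuity for Small Sumsets without Inverse Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact abelian group with Haar probability measure $m$. Griesmer proved that if the $\delta$-popular sumset of $A,B\subseteq G$ has measure at most $m(A)+m(B)+\delta$, with $\delta$ small, then $A$ and $B$ are close in measure to sets $S,T$ satisfying $m(S+T)\leq m(S)+m(T)$, uniformly in $G$. His proof depends on the classification of such pairs $S,T$, and he asked whether this can be avoided. We give a short proof from Parseval's identity, weak compactness of measures, and two averaging arguments. It uses no inverse theorem, no form of Kneser's inequality, and no ultraproducts. With one classical fact about Lie groups added, it applies to nonabelian compact groups as well.
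\end{abstract}

\section{Popular sumsets in compact groups}\label{sec:Intro}

Let $G$ be a compact Hausdorff group, written additively, with Haar probability measure $m$. Groups are abelian except in Theorem \ref{thm:Nonabelian} and \S\ref{sec:Nonabelian}. Measurability refers to the completion of $m$. The convolution of bounded measurable functions $f,g$ on $G$ is the continuous function $f*g(x):=\int f(u)g(-u+x)\,dm(u)$. Thus $1_A*1_B(x)=m(A\cap(x-B))$, and the \emph{$\delta$-popular sumset} of $A$ and $B$ is
\[
A+_\delta B:=\{x\in G: 1_A*1_B(x)>\delta\}.
\]
Our purpose is to give a short proof of the following theorem of Griesmer \cite[Theorem 1.1]{Griesmer}.

\begin{theorem}\label{thm:Popular}
To each $\varepsilon>0$ there corresponds a $\delta>0$ with the following property. If $G$ is a compact abelian group and $A,B\subseteq G$ are measurable sets with
\[
m(A+_\delta B)\leq m(A)+m(B)+\delta,
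\]
then there are $\sigma$-compact sets $S,T\subseteq G$ such that
\[
m(A\triangle S)+m(B\triangle T)<\varepsilon\qquad\text{and}\qquad m(S+T)\leq m(S)+m(T).
\]
\end{theorem}

Here $\delta$ does not depend on $G$, and $S+T$ is $\sigma$-compact, hence measurable. The statement in \cite{Griesmer} also assumes $m(A),m(B)>\varepsilon$, which we will not need.

The connected case is due to Tao \cite{Tao}, and Christ and Iliopoulou \cite{CI} obtained quantitative results in that setting. To our knowledge, the only earlier proof for general $G$ is the one in \cite{Griesmer}. It lifts the inverse theorems of \cite{Kneser} and \cite{GriesmerLCA} to an ultraproduct and then builds $S$ and $T$ separately for each type of extremal pair. That analysis also yields a classification of nearly extremal pairs \cite[Theorem 1.15]{Griesmer}, which we do not reprove. In \cite[\S13.2]{Griesmer} it is asked whether Theorem \ref{thm:Popular} can be proved without such structural information. We show that it can, by deducing it from a removal lemma in which no measure is lost.

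\begin{definition}
Three subsets $S_1,S_2,S_3$ of a group form a \emph{free triple} if $0\notin S_1+S_2+S_3$. Empty sets are allowed. Sums over $i$ will always run over $i=1,2,3$.
\end{definition}

\begin{theorem}\label{thm:Removal}
To each $\sigma\geq0$ and $\eta>0$ there corresponds a $\delta>0$ with the following property. If $G$ is a compact abelian group and $A_1,A_2,A_3\subseteq G$ are measurable sets with
\[
1_{A_1}*1_{A_2}*1_{A_3}(0)\leq\delta\qquad\text{and}\qquad \sum_i m(A_i)\geq\sigma-\delta,
\]
then there is a free triple of Borel sets $S_1,S_2,S_3\subseteq G$ with
\[
\sum_i m(A_i\setminus S_i)<\eta\qquad\text{and}\qquad \sum_i m(S_i)\geq\sigma .
\]
\end{theorem}

The usual arithmetic removal lemma (\cite{Green}; see also \cite{KSV,CSV}) finds a free triple by deleting points, so it reaches only a total measure slightly below $\sigma$. In Theorem \ref{thm:Removal} points may also be added, and the bound $\sigma$ is met with no error. Theorem \ref{thm:Popular} comes from the case $\sigma=1$.

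\begin{theorem}\label{thm:Nonabelian}
Theorems \ref{thm:Popular} and \ref{thm:Removal} hold for all compact groups, abelian or not.
\end{theorem}

Theorem \ref{thm:Popular} is presented in \cite{Griesmer} as the abelian case of \cite[Conjecture 5.1]{Tao}; Theorem \ref{thm:Nonabelian} removes that restriction. Connected nonabelian groups were treated, with explicit structure and bounds, by Jing and Tran \cite{JT}.

\section{Outline of proofs}\label{sec:Outline}

We prove Theorem \ref{thm:Removal} by contradiction, starting from counterexamples in groups $G_n$ with $\delta=\frac1n$.

\smallskip
\noindent\textbf{Part 1.} Map each $G_n$ into $\mathbb T^{\mathbb N}$ using the large Fourier coefficients of the first set, and take weak limits. This gives a compact group $H$ and three measures on it. Their closed supports $C_1,C_2,C_3$ have total Haar measure at least $\sigma$, and form a free triple in an almost everywhere sense.

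\smallskip
\noindent\textbf{Part 2.} Move this triple back to $G_n$ without lowering its total measure. We pass to a finite dimensional quotient $L$ of $H$ by averaging over level sets. For large $n$ the group $G_n$ maps into $L$, and we pull back to $G_n$ by averaging over translates.

\smallskip
\noindent\textbf{Part 3.} Show that the resulting sets $S_i$ nearly contain the original ones. Both lie, up to a small error, over a thin neighborhood of $C_i$. Since $C_i$ is closed, this neighborhood has hardly more measure than $C_i$. No measure was lost in Part 2, so $S_i$ must nearly fill the preimage of the neighborhood.

\smallskip
Several ingredients are borrowed. The limit in Part 1 is a version of Szegedy's limits of functions on groups \cite{Szegedy}, which also underlie \cite{Griesmer}, and Lemma \ref{lem:Bohr} is Bogolyubov's argument \cite{Bogolyubov}. Slicing sets according to the measure of their fibers goes back at least to Henstock and Macbeath \cite{HM}, and is used to pass to quotients in \cite{JT}. Closed sets are approximated in Lie quotients in \cite{CGR}, and the symmetric formulation with triples is as in DeVos \cite{DeVos}. What we believe to be new is the combination of Parts 2 and 3, which takes the place of the inverse theorems.

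\section{Bohr sets and limits of subgroups}\label{sec:Limits}

Let $\mathbb T:=\{z\in\mathbb C:|z|=1\}$, and let $X:=\mathbb T^{\mathbb N}$, a compact metrizable group whose operation we write additively. Let $\pi_d:X\to\mathbb T^d$ be the projection onto the first $d$ coordinates. We give $\mathbb T^d$ the invariant metric $\max_{j\leq d}|x_j-y_j|$, and for $x\in X$ we put $|x|_d:=\max_{j\leq d}|x_j-1|$.

\begin{lemma}\label{lem:Bohr}
For every measurable $A\subseteq G$ there is a continuous homomorphism $\varphi:G\to X$ such that, for all measurable $B,C\subseteq G$, the function $\Phi:=1_A*1_B*1_C$ satisfies
\[
|\Phi(t)-\Phi(0)|\leq\max\{|\varphi(t)|_d,\ 2d^{-1/2}\}\qquad\text{for all } t\in G,\ d\in\mathbb N.
\]
\end{lemma}

\begin{proof}
List the characters $\chi$ with $\widehat{1_A}(\chi)\neq0$ as $\chi_1,\chi_2,\dots$, in nonincreasing order of $|\widehat{1_A}(\chi)|$. If the list is finite, continue it with the trivial character. Let $\varphi:=(\chi_1,\chi_2,\dots)$. By Parseval's identity, $|\widehat{1_A}(\chi)|\leq d^{-1/2}$ for $\chi\notin\{\chi_1,\dots,\chi_d\}$, and $\sum_\chi|\widehat{1_B}(\chi)\widehat{1_C}(\chi)|\leq1$. Fourier inversion now gives
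\[
|\Phi(t)-\Phi(0)|\leq\sup_\chi|\widehat{1_A}(\chi)|\,|\chi(t)-1|\leq\max\{|\varphi(t)|_d,\ 2d^{-1/2}\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Subgroups}
Let $H_n$ be closed subgroups of $X$, with Haar probability measures $\mu_n$. After passing to a subsequence, there is a closed subgroup $H\leq X$, with Haar probability measure $\mu$, such that
\begin{enumerate}
\item[(i)] $H_n\to H$ in the Hausdorff metric and $\mu_n\to\mu$ weakly;
\item[(ii)] for each $d$, we have $\pi_d(H_n)\subseteq\pi_d(H)$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness we may assume that $H_n$ converges to a closed set $H$ and $\mu_n$ to a probability measure $\mu$. Then $H$ is a subgroup and $\mu(H)=1$. Each $h\in H$ is a limit of elements $h_n\in H_n$, and $\mu_n$ is invariant under translation by $h_n$, so $\mu$ is invariant under translation by $h$. This proves (i).

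The annihilator of $\pi_d(H)$ is a subgroup of $\mathbb Z^d$, so $\pi_d(H)$ is the common kernel of finitely many characters $\xi$ of $\mathbb T^d$. For each of them and all large $n$, part (i) places the group $\xi(\pi_d(H_n))$ inside $\{z\in\mathbb T:|z-1|<1\}$, which contains no nontrivial subgroup. This proves (ii).
\end{proof}

\section{Moving free triples between groups}\label{sec:Transfer}

For this section fix compact metrizable groups $H$ and $L$ with Haar probability measures $\mu$ and $\lambda$, and a translation invariant metric on $L$. For $E\subseteq L$ and $r>0$, let $N_r(E)$ be the set of points at distance at most $r$ from $E$, with $N_r(\varnothing)=\varnothing$.

\begin{lemma}\label{lem:Support}
Let $f_1,f_2,f_3:H\to[0,1]$ be Borel functions with $f_1*f_2*f_3(0)=0$, and let $C_i$ be the closed support of the measure $f_i\mu$. Then
\begin{equation}\label{eqn:AlmostFree}
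1_{C_1}*1_{C_2}(-z)=0\qquad\text{for all } z\in C_3.
\end{equation}
\end{lemma}

\begin{proof}
We have $0=f_1*f_2*f_3(0)=\int (f_2*f_3)(-x)\,f_1(x)\,d\mu(x)$. Since $f_2*f_3$ is continuous and nonnegative, it vanishes on $-C_1$, and so $1_{C_1}*f_2*f_3(0)=0$. The value at $0$ of a triple convolution is unchanged by cyclic permutation of its factors. The same argument therefore replaces $f_2$ by $1_{C_2}$, and then shows that $1_{C_1}*1_{C_2}$ vanishes on $-C_3$.
\end{proof}

The next two lemmas carry out Part 2 of the outline.

\begin{lemma}\label{lem:Quotient}
Let $\pi:H\to L$ be a continuous surjective homomorphism, let $C_1,C_2,C_3\subseteq H$ be closed sets satisfying \eqref{eqn:AlmostFree}, and let $r>0$. Then there is a free triple of Borel sets $D_i\subseteq N_r(\pi(C_i))$ with $\sum_i\lambda(D_i)\geq\sum_i\mu(C_i)$.
\end{lemma}

\begin{proof}
Let $V$ be the open ball of radius $r$ about $0$ in $L$, and let $U:=\pi^{-1}(V)$. Then $U=-U$. Since $\pi$ carries $\mu$ to $\lambda$, we have $\mu(U)=\lambda(V)>0$. Define continuous functions $p,q:L\to[0,1]$ by
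\[
p(x):=\frac{\mu(C_1\cap\pi^{-1}(x+V))}{\lambda(V)},\qquad
q(y):=\frac{\mu(C_2\cap\pi^{-1}(V+y))}{\lambda(V)}.
\]
By Fubini's theorem, $\int p\,d\lambda=\mu(C_1)$ and $\int q\,d\lambda=\mu(C_2)$. We claim that
\begin{equation}\label{eqn:Pigeonhole}
p(x)+q(y)\leq1\qquad\text{whenever } x+y+z=0 \text{ and } z\in\pi(C_3).
\end{equation}
To see this, lift $x,y,z$ to $\tilde x,\tilde y,\tilde z\in H$ with $\tilde z\in C_3$ and $\tilde x+\tilde y+\tilde z=0$. The sets $-\tilde x+C_1$ and $\tilde y-C_2$ occupy proportions $p(x)$ and $q(y)$ of $U$, respectively. Their intersection has measure $1_{C_1}*1_{C_2}(\tilde x+\tilde y)$, which is $0$ by \eqref{eqn:AlmostFree}. This proves the claim.

Now
\[
\int_0^1\bigl(\lambda\{p>s\}+\lambda\{q>1-s\}\bigr)\,ds=\mu(C_1)+\mu(C_2),
\]
so we may choose $s\in(0,1)$ at which the integrand is at least $\mu(C_1)+\mu(C_2)$. Let
\[
D_1:=\{p>s\},\qquad D_2:=\{q>1-s\},\qquad D_3:=\pi(C_3).
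\]
This triple is free by \eqref{eqn:Pigeonhole}, and $\lambda(D_3)\geq\mu(C_3)$. Finally, $p$ vanishes outside $N_r(\pi(C_1))$ and $q$ vanishes outside $N_r(\pi(C_2))$.
\end{proof}

\begin{lemma}\label{lem:Translate}
Let $\psi:G\to L$ be a continuous homomorphism with $N_r(\psi(G))=L$, and let $D_1,D_2,D_3\subseteq L$ be a free triple of Borel sets. Then there is a free triple of Borel sets $S_i\subseteq\psi^{-1}(N_{2r}(D_i))$ with $\sum_i m(S_i)\geq\sum_i\lambda(D_i)$.
\end{lemma}

\begin{proof}
Read indices modulo $3$. Given $x_1,x_2,x_3\in L$, put
\[
S_i:=\{t\in G: -x_i+\psi(t)+x_{i+1}\in D_i\}.
\]
This triple is free, because $t_1+t_2+t_3=0$ implies that the three elements $-x_i+\psi(t_i)+x_{i+1}$ sum to $0$. The average of $m(S_i)$ over $(x_1,x_2,x_3)\in L^3$ is $\lambda(D_i)$, so some choice gives $\sum_i m(S_i)\geq\sum_i\lambda(D_i)$.

For $a_1,a_2,a_3\in G$, replacing each $x_i$ by $\psi(a_i)+x_i$ replaces $S_i$ by $a_i+S_i-a_{i+1}$, which has the same measure. Since $N_r(\psi(G))=L$, we may thus assume that each $x_i$ is within distance $r$ of $0$. Then $\psi(S_i)\subseteq N_{2r}(D_i)$.
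\end{proof}

\section{Proof of Theorem \ref{thm:Removal}}\label{sec:RemovalProof}

Suppose the theorem fails for some $\sigma$ and $\eta$. Then for each $n$ there are a group $G_n$, with Haar probability measure $m_n$, and sets $A_{n,i}\subseteq G_n$ which violate the conclusion, although $\Phi_n:=1_{A_{n,1}}*1_{A_{n,2}}*1_{A_{n,3}}$ satisfies $\Phi_n(0)\leq\frac1n$ and $\sum_i m_n(A_{n,i})\geq\sigma-\frac1n$.

\smallskip
\noindent\textbf{Part 1: the limit.} Let $\varphi_n:G_n\to X$ be given by Lemma \ref{lem:Bohr} for the set $A_{n,1}$. Let $\mu_n$ and $\alpha_{n,i}$ be the images under $\varphi_n$ of the measures $m_n$ and $1_{A_{n,i}}m_n$. Then $\mu_n$ is Haar measure on $H_n:=\varphi_n(G_n)$, and $\alpha_{n,i}\leq\mu_n$. Pass to a subsequence along which Lemma \ref{lem:Subgroups} holds and each $\alpha_{n,i}$ has a weak limit $\alpha_i$. Since $\alpha_i\leq\mu$, we have $\alpha_i=f_i\mu$ for a Borel function $f_i:H\to[0,1]$. The closed support $C_i\subseteq H$ of $\alpha_i$ satisfies
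\begin{equation}\label{eqn:Total}
\sum_i\mu(C_i)\geq\sum_i\alpha_i(X)=\lim_{n\to\infty}\sum_i m_n(A_{n,i})\geq\sigma.
\end{equation}

We next show that the function $\Phi:=f_1*f_2*f_3$ on $H$ vanishes at $0$. The image of $\Phi_n m_n$ under $\varphi_n$ is $\alpha_{n,1}*\alpha_{n,2}*\alpha_{n,3}$, which converges weakly to $\alpha_1*\alpha_2*\alpha_3=\Phi\mu$. Given $d\in\mathbb N$, let $k\geq0$ be any continuous function on $X$ vanishing outside the open set $\{x:|x|_d<2d^{-1/2}\}$. By Lemma \ref{lem:Bohr}, $\Phi_n\leq\frac1n+2d^{-1/2}$ wherever $k\circ\varphi_n\neq0$. Hence
\[
\int k\,\Phi\,d\mu=\lim_{n\to\infty}\int(k\circ\varphi_n)\,\Phi_n\,dm_n\leq 2d^{-1/2}\int k\,d\mu .
\]
Since $\Phi$ is continuous and every neighborhood of $0$ has positive $\mu$-measure, this forces $\Phi(0)\leq2d^{-1/2}$. As $d$ was arbitrary, $\Phi(0)=0$. By Lemma \ref{lem:Support}, the sets $C_i$ satisfy \eqref{eqn:AlmostFree}.

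\smallskip
\noindent\textbf{Part 2: back to $G_n$.} Consider the closed sets
\[
K_i:=\{x\in X:\pi_d(x)\text{ is at distance at most } 3/d\text{ from }\pi_d(C_i)\},
\]
with $K_i=\varnothing$ if $C_i=\varnothing$. Each $K_i$ contains $C_i$ in its interior. Because $C_i$ is closed, $K_i$ decreases to $C_i$ as $d\to\infty$. Fix $d$ so large that
\begin{equation}\label{eqn:Thin}
\sum_i\mu(K_i\setminus C_i)<\eta,
\end{equation}
and put $L:=\pi_d(H)$ and $r:=1/d$. By Lemma \ref{lem:Subgroups}, for large $n$ the homomorphism $\psi_n:=\pi_d\circ\varphi_n$ maps $G_n$ into $L$, and $N_r(\psi_n(G_n))=L$. Apply Lemma \ref{lem:Quotient} to $\pi_d:H\to L$, and then Lemma \ref{lem:Translate} to $\psi_n$. We obtain a free triple of Borel sets $S_{n,i}\subseteq G_n$ with
\begin{equation}\label{eqn:Back}
S_{n,i}\subseteq\varphi_n^{-1}(K_i)\qquad\text{and}\qquad\sum_i m_n(S_{n,i})\geq\sum_i\mu(C_i).
\end{equation}

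\smallskip
\noindent\textbf{Part 3: closeness.} A point of $A_{n,i}\setminus S_{n,i}$ lies either in $A_{n,i}\setminus\varphi_n^{-1}(K_i)$ or in $\varphi_n^{-1}(K_i)\setminus S_{n,i}$. So \eqref{eqn:Back} gives
\[
\sum_i m_n(A_{n,i}\setminus S_{n,i})\leq\sum_i\alpha_{n,i}(X\setminus K_i)+\sum_i\bigl(\mu_n(K_i)-\mu(C_i)\bigr).
\]
We apply the portmanteau theorem to both terms. The closure of $X\setminus K_i$ misses the support of $\alpha_i$, so $\alpha_{n,i}(X\setminus K_i)\to0$. The set $K_i$ is closed, so $\limsup_n\mu_n(K_i)\leq\mu(K_i)$. By \eqref{eqn:Thin}, the right side is therefore less than $\eta$ for large $n$. Also $\sum_i m_n(S_{n,i})\geq\sigma$, by \eqref{eqn:Total} and \eqref{eqn:Back}. Thus the sets $A_{n,i}$ satisfy the conclusion of the theorem for large $n$, a contradiction.\hfill$\square$

\section{Proof of Theorem \ref{thm:Popular}}\label{sec:PopularProof}

Let $\eta:=\varepsilon/3$, and take $\delta\leq\eta$ as in Theorem \ref{thm:Removal} with $\sigma=1$. Given $A$ and $B$, put $E:=G\setminus(A+_\delta B)$ and $(A_1,A_2,A_3):=(A,B,-E)$. Then
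\[
1_{A_1}*1_{A_2}*1_{A_3}(0)=\int_E1_A*1_B\,dm\leq\delta\qquad\text{and}\qquad\sum_i m(A_i)\geq1-\delta.
\]
Let $S_1,S_2,S_3$ be the free triple provided by Theorem \ref{thm:Removal}. It remains to discard surplus points from $S_1$ and $S_2$. Write
\[
u:=1-m(S_3),\qquad w:=m(A\cap S_1)+m(B\cap S_2).
\]
Then $u\leq m(S_1)+m(S_2)$, and
\[
u-w\leq1-\sum_i m(A_i\cap S_i)<\delta+\eta\leq2\eta .
\]
Choose measurable sets $S,T$ with
\[
A\cap S_1\subseteq S\subseteq S_1,\qquad B\cap S_2\subseteq T\subseteq S_2,\qquad m(S)+m(T)=\max\{u,w\}.
\]
If $G$ is infinite, this is possible because $m$ has no atoms. If $G$ is finite, $u$ and $w$ are multiples of $1/|G|$, and we add points one at a time. We have
\[
m(A\triangle S)+m(B\triangle T)=m(A\setminus S_1)+m(B\setminus S_2)+\max\{u-w,0\}<3\eta=\varepsilon.
\]
By inner regularity, we may replace $S$ and $T$ by $\sigma$-compact subsets of the same measure. Since $S+T\subseteq S_1+S_2$ is disjoint from $-S_3$, we conclude that $m(S+T)\leq u\leq m(S)+m(T)$.\hfill$\square$

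\section{Nonabelian groups}\label{sec:Nonabelian}

Haar measure on any compact group is invariant under left translation, right translation, and inversion. The sums in \S\S\ref{sec:Transfer}--\ref{sec:PopularProof} were ordered so that those sections need only these properties and a metric on $L$ invariant on both sides. Commutativity entered only through Lemma \ref{lem:Bohr} and Lemma \ref{lem:Subgroups}(ii). For the latter we substitute the following theorem.

\begin{theorem}[Montgomery and Zippin \cite{MZ}; see also {\cite[Chapter II, \S5]{Bredon}}]\label{thm:MZ}
Let $L$ be a closed subgroup of a compact Lie group $Y$, and let $O$ be a neighborhood of the identity in $Y$. There is an open set $W\supseteq L$ such that every closed subgroup of $Y$ contained in $W$ is conjugated into $L$ by some element of $O$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:Nonabelian}]
Take $X:=\prod_{j\geq1}U(j^2)$, a product of unitary groups, now written multiplicatively. Let $\pi_d$ be the projection onto the first $d$ factors. In the definitions of $|x|_d$ and of the metric on $\pi_d(X)$, replace absolute values by the operator norm $\|\cdot\|$. This metric is invariant on both sides.

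We first prove Lemma \ref{lem:Bohr} in this setting. For an irreducible unitary representation $\rho$ of $G$, of dimension $d_\rho$, let $\widehat f(\rho):=\int f\rho\,dm$. By the Peter--Weyl theorem, $\sum_\rho d_\rho\|\widehat{1_A}(\rho)\|_{\mathrm{HS}}^2\leq1$, and likewise for $B$ and $C$. So the $\rho$ with $\|\widehat{1_A}(\rho)\|>1/j$ have total dimension at most $j^2$. Let the $j$th coordinate of $\varphi$ be their direct sum, with trivial summands added to reach dimension $j^2$. Fourier inversion reads
\[
\Phi(t)=\sum_\rho d_\rho\operatorname{tr}\bigl(\rho(t)^*\,\widehat{1_A}(\rho)\,\widehat{1_B}(\rho)\,\widehat{1_C}(\rho)\bigr),
\]
and the Cauchy--Schwarz inequality gives the required bound:
\[
|\Phi(t)-\Phi(0)|\leq\sup_\rho\|\rho(t)-I\|\,\|\widehat{1_A}(\rho)\|\leq\max\{|\varphi(t)|_d,\ 2/d\}.
\]

The proof of Lemma \ref{lem:Subgroups}(i) is unchanged. Follow \S\ref{sec:RemovalProof} until $d$ is fixed in \eqref{eqn:Thin}. Since $\pi_d(H_n)\to\pi_d(H)$, Theorem \ref{thm:MZ} with $Y=\pi_d(X)$ provides $v_n\in X$ tending to the identity such that $\pi_d(v_nH_nv_n^{-1})\subseteq\pi_d(H)$ for large $n$. Replace $\varphi_n$ by $v_n\varphi_nv_n^{-1}$. Conjugation by $v_n$ tends uniformly to the identity map of $X$, so the limits $H$, $\mu$ and $\alpha_i$ do not change. The conclusion of Lemma \ref{lem:Subgroups}(ii) now holds for this $d$, and the rest of \S\ref{sec:RemovalProof} and all of \S\ref{sec:PopularProof} apply as written.
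\end{proof}

\section{Questions}

Like the proof in \cite{Griesmer}, ours gives no value for $\delta$, because it passes to a limit. Can $\delta$ in Theorem \ref{thm:Popular} be taken to be a power of $\varepsilon$, uniformly over all compact groups? Is there an effective proof of Theorem \ref{thm:Removal} for $\sigma<1$?

\end{document}
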